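\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode,parskip}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\ball}{\mathbb B}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\poly}{poly}

\title{Delay Meets Geometry:\\ Optimal Incentivized Exploration in Public}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
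\maketitle

\begin{abstract}
In incentivized exploration, a platform learns from self-interested agents by controlling what they know. Efficient algorithms rely on private messages, and with finitely many arms learning can be impossible once agents see each other's choices. We show that for linear bandits on the Euclidean unit ball, privacy can be replaced by delay. Our platform publishes its reward data to everyone on $\tilde O(d)$ fixed dates, together with a very weak signal, and the agents act greedily. For every prior with bounded second moment the Bayesian regret is $\tilde O(d^{3/2}\sqrt T)$, and we prove that this rate is minimax optimal among public algorithms. The delay is essential, as the same policy with immediate publication can have linear regret. The weak signal can be obtained by asking the first $d$ agents to give up $\epsilon$ each, at a cost that is polylogarithmic in $1/\epsilon$. For bounded non-degenerate priors we also characterize exactly when no sacrifice is needed, and the condition holds generically.
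\end{abstract}

\section{Introduction}

A platform that learns from its users needs some of them to try unfamiliar options. Each user, however, wants the option that looks best today. The \emph{incentivized exploration} problem \cite{KMP,CH} asks how well the platform can learn when its only tool is the information it passes on. Its recommendations must be \emph{Bayesian incentive compatible} (BIC), meaning that a rational agent is willing to follow them.

For finitely many arms, BIC algorithms with optimal dependence on the horizon were found in \cite{MSS}, and the dependence on the number of arms was settled for independent priors in \cite{SSl}. For linear bandits, Sellke \cite{Sel} showed that Thompson sampling is approximately BIC after enough initial exploration, but that this exploration can take exponential time on polytopes. Schiffer and Sellke \cite{SS} removed the exponential barrier on the unit ball. For uniform priors on $r$-regular convex bodies they deduced an $\epsilon$-BIC algorithm with regret $\poly(d,1/r,1/\epsilon)+\tilde O(d\sqrt T)$.

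All of these algorithms depend on privacy. An agent follows a recommendation because she cannot tell whether she is exploring, and seeing what others were told could reveal this. The selective disclosure policies of \cite{IMSW} likewise keep groups of agents from seeing each other. With two arms such a restriction is unavoidable: when agents observe all their predecessors, asymptotically optimal learning is in general impossible \cite{BST}. Yet ratings and reviews are usually public. If all data are public then the agents run the greedy algorithm, whose failure is classical \cite{LR,KZ} and typical \cite{BHSS,SXZ}. Its known successes in linear models use a stream of diverse contexts that does the exploring \cite{KMRWW,BBK,RSVW}.

In this paper we show that on the unit ball, exploration needs no private messages. It suffices to publish the data \emph{late}. We determine, up to logarithmic factors, both the best regret achievable in public and the amount of learning that a given delay buys.

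\subsection{Our Results}

We work in the model of \cite{SS}. The action set $\cA$ is the unit ball $\ball\subseteq\R^d$, and an unknown vector $\theta$ is drawn from a common prior $\mu$. In round $t$ a new agent plays $A_t\in\cA$, and the platform observes
\[
r_t=\ip{A_t}{\theta}+w_t,
\]
where the $w_t$ are independent $\cN(0,1)$ variables. Let $h(x)=\max_{a\in\cA}\ip ax=\|x\|$. The Bayesian regret is $\Reg(T)=\sum_{t\le T}\E[h(\theta)-\ip{A_t}{\theta}]$.

\begin{definition}\label{def:public}
Let $\bar\theta_t$ be the conditional mean of $\theta$ given all messages and recommendations issued in rounds $1,\dots,t$. An algorithm is \emph{publicly $\epsilon$-BIC} if, almost surely,
\[
\ip{A_t}{\bar\theta_t}\ge h(\bar\theta_t)-\epsilon\qquad\text{for all }t\le T.
\]
It is \emph{publicly BIC} if this holds with $\epsilon=0$.
\end{definition}

The usual definition conditions only on $A_t$, so a publicly BIC algorithm is BIC by the tower property.

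For some priors no BIC algorithm ever leaves its first action \cite[Appendix B]{SS}, so a theorem about all priors needs some perturbation. We use a very small one. A \emph{$\lambda$-seed} is a single sample from $\cN(\theta,\lambda^{-1}I)$ that the platform holds at the start. One should think of $\lambda=T^{-100}$, so that the seed is statistically worthless. Here is our main result.

\begin{thm}[Proof in Appendix~\ref{app:main}]\label{thm:main}
Let $\mu$ be any prior with $\E\|\theta\|^2\le B^2$, where $B\ge1$. Suppose the platform holds a $\lambda$-seed with $0<\lambda\le1$, and set $\Lambda=\log(3dTB/\lambda)$. Then Algorithm~\ref{alg:main} is publicly BIC, publishes data on at most $d\Lambda^{O(1)}$ fixed dates, and satisfies
\begin{equation}\label{eq:main}
\Reg(T)\le\Lambda^{O(1)}\big(d^{3/2}\sqrt T+dB\big).
\end{equation}
\end{thm}

The prior may be discrete, degenerate, heavy-tailed, or confined to a half-space. The publication rule depends on it only through $B$. Since $\lambda$ appears only inside a logarithm, a seed costs almost nothing to produce.

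\begin{corollary}[Proof in Appendix~\ref{app:main}]\label{cor:eps}
Let $0<\epsilon\le1$. Without any seed, there is an algorithm which is publicly $\epsilon$-BIC in the first $d$ rounds, publicly BIC in all later rounds, and satisfies \eqref{eq:main} with $\Lambda=\log(3dTB/\epsilon)$.
\end{corollary}

Compared with the end-to-end guarantee of \cite{SS}, this removes privacy and the regularity of the prior, and improves the dependence on $1/\epsilon$ from polynomial to polylogarithmic. On the other hand, the leading term exceeds both theirs and the unconstrained rate $\tilde O(d\sqrt T)$ \cite{APS} by a factor $\sqrt d$. This factor is necessary in public.

\begin{thm}[Proof in Appendix~\ref{app:lower}]\label{thm:lower}
For all $d\ge2$ and $T\ge1$ there is a prior on $\ball$ under which every publicly $\epsilon$-BIC algorithm with $\epsilon\le\sqrt{d/T}$, even one holding a $1$-seed, has
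\[
\Reg(T)\ge c\min(T,d^{3/2}\sqrt T).
\]
\end{thm}

Thus, over priors with $\E\|\theta\|^2\le1$, the minimax regret of publicly $\epsilon$-BIC algorithms is $\tilde\Theta(\min(T,d^{3/2}\sqrt T))$ throughout the range $T^{-O(1)}\le\epsilon\le\sqrt{d/T}$.

The next theorem shows that the learning comes from the delay. With a weak seed and publication every $n$ rounds, the worst-case regret per agent settles at $\tilde\Theta(\min(1,d/\sqrt n))$. In particular, immediate publication gives regret $\Omega(T)$.

\begin{thm}[Proof in Appendix~\ref{app:delay}]\label{thm:delay}
Run Algorithm~\ref{alg:main} with all batches of the same length $n\le T$.
\begin{enumerate}
\item[(a)] In the setting of Theorem~\ref{thm:main}, every agent after the first $nd\Lambda^{O(1)}$ has expected regret at most $\Lambda^{O(1)}d/\sqrt n$.
\item[(b)] If $d\ge2$ and $\lambda\le cT^{-15}$, then some prior on $\ball$ gives $\Reg(T)\ge cT\min(1,d/\sqrt n)$.
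\end{enumerate}
\end{thm}

Finally we determine when exact incentive compatibility is possible with no seed at all. Write $P_S$ for the orthogonal projection onto $S$. A subspace $S\subsetneq\R^d$ is \emph{self-confirming} if $\E[\theta\mid P_S\theta]=P_S\theta$ almost surely. The prior is \emph{$(q,\alpha)$-escaping}, where $q\ge1$ and $0<\alpha\le1$, if for every subspace $S\subsetneq\R^d$ there are an integer $0\le j\le q$, a unit vector $w\perp S$, and (when $j\ge1$) a unit vector $u\in S$ with
\begin{equation}\label{eq:escape}
\big|\E[\ip w\theta\ip u\theta^j]\big|\ge\alpha .
\end{equation}

\begin{thm}[Proof in Appendix~\ref{app:noseed}]\label{thm:noseed}
Let $\mu$ be supported on $\ball$, have nonzero mean, and give no mass to proper subspaces. Suppose the platform has no seed.
\begin{enumerate}
\item[(a)] If there is a self-confirming subspace, then every publicly BIC algorithm has $\Reg(T)\ge c_\mu T$, where $c_\mu>0$.
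\item[(b)] Otherwise $\mu$ is $(q,\alpha)$-escaping for some $q$ and $\alpha$. For any such pair, there is a publicly BIC algorithm with
\[
\Reg(T)\le\big(dq^d\log(3qdT/\alpha)\big)^{O(1)}\sqrt T .
\]
\item[(c)] If $\mu$ has mean $m$ and covariance $\Sigma$, and $m,\Sigma m,\dots,\Sigma^{d-1}m$ span $\R^d$, then (b) applies with $q=1$.
\end{enumerate}
\end{thm}

The condition in (c) is the Kalman rank condition. It fails only on the zero set of a nonzero polynomial in $(m,\Sigma)$. So generic priors admit regret $\poly(d,\log(T/\alpha))\sqrt T$ with exact, public incentives from the first round on.

\paragraph{On the Role of Curvature}
Schiffer and Sellke \cite{SS} discovered that on the ball a weak signal can be amplified geometrically, and our work builds on that idea. They construct a private signal for each amplification step. We show that the ordinary public posterior amplifies by itself. Curvature has also been used to analyze Thompson sampling \cite{AJP} and LinUCB with a small exploration bonus \cite{BAJC}. The bound in the latter work grows like the reciprocal of the bonus, so it does not reach the greedy limit. Our upper bound extends to other curved action sets when the prior stays away from the origin; see Theorem~\ref{thm:general}.

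\subsection{Additional Notation}

We write $\|\cdot\|$ for the Euclidean and operator norms. The letters $c,C$ denote positive absolute constants that may change from line to line. Let $a(x)$ be a maximizer of $\ip ax$ over $\cA$. On the ball, $a(x)=x/\|x\|$ and we set $a(0)=e_1$. The \emph{public posterior} is the law of $\theta$ given everything published so far. If it equals $\nu$ and has mean $m$, then a greedy agent has conditional expected regret
\[
\rho(\nu)=\E_\nu[h(\theta)]-h(m).
\]

\subsection{Outline}

Section~\ref{sec:overview} describes the algorithm and the ideas in its analysis, and states three lemmas. Section~\ref{sec:main} fixes the parameters and gives the two propositions that imply the upper bound. Section~\ref{sec:discussion} discusses limitations. Full proofs are in the appendices.

\section{Algorithm and Technical Overview}\label{sec:overview}

\subsection{Algorithm Sketch}

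Algorithm~\ref{alg:main} groups the agents into batches and publishes the rewards of each batch when it ends. Before each batch it also publishes a small piece of the seed, which we call a \emph{probe}. The recommended action is a function of published data and is optimal given those data. Hence the algorithm is publicly BIC.

\begin{algorithm}[h]
\caption{Delayed Publication}\label{alg:main}
\begin{algorithmic}[1]
\Require batch lengths $n_1,n_2,\dots$ and a $\lambda$-seed; set $\delta=\sqrt{\lambda/T}$
\For{$k=1,2,\dots$ until round $T$}
\State Draw $\xi_k$ uniformly from $\ball$; publish $\xi_k$ and the probe $\delta\ip{\xi_k}{\theta}+\cN(0,1)$
\State The next $n_k$ agents play $a(m)$, where $m$ is the mean of the public posterior
\State Publish their rewards
\EndFor
\end{algorithmic}
\end{algorithm}

An \emph{experiment with design $u\in\R^d$} is an observation $y=\ip u\theta+\cN(0,1)$. A probe is an experiment with design $\delta\xi_k$. By sufficiency, a batch of $n$ plays of $a$ is an experiment with design $\sqrt n\,a$. For the rest of this section all batches have the same length $n$, so every design has $\|u\|^2\le n$.

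\subsection{Delay as an Amplifier}

The following heuristic explains the effect of delay. Suppose $\theta=(1,\theta_2)$, and $\theta_2$ has a tiny posterior mean $x$ and variance $\sigma^2$. The greedy action is close to $(1,x)$. To first order, one batch updates the mean by
\[
x\longmapsto(1+\sqrt n\,\sigma^2Z)\,x,\qquad Z\sim\cN(0,1).
\]
Now $\E\log|1+sZ|$ is negative for small $s>0$ and positive for large $s$. So short batches drive $x$ to zero and learning stops. Long batches make $x$ grow exponentially until the action becomes informative about $\theta_2$. This continues until $\sigma^2\approx1/\sqrt n$.

In $d$ dimensions we hope to reach this variance in every direction within $\tilde O(d)$ batches. The regret per agent is then about $d/\sqrt n$, and $n\approx T/d$ gives \eqref{eq:main}. The difficulty is that a general posterior has no closed form. Its covariance can increase, and its higher moments can cancel the growth along a given trajectory.

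\subsection{Counting Informative Experiments}

Fix a small $\eta>0$ and let $\beta=\eta^4/n$. For a distribution $\nu$ with covariance $\Sigma$, define
\[
\Phi(\nu)=\log\det(I+\Sigma/\beta)\ge0 .
\]
Suppose an experiment with design $u$ updates $\nu$ to $\nu_+$. We call it \emph{quiet} if $\Phi(\nu)-\E\Phi(\nu_+)\le\eta^4$, and \emph{loud} otherwise. This depends only on $(\nu,u)$.

Hamidi and Bayati \cite{HB} used this potential to bound the posterior variance of $\ip u\theta$ for general priors. We need more, because rare values of $\theta$ with large $\ip u\theta$ could carry most of the variance in another direction. For affine functions $p$ and arbitrary functions $f$ of $\theta$, define
\[
Q_\nu(p)=\E_\nu[p^2]+\beta\|\nabla p\|^2,\qquad
[f]_\nu=\sup_{p\ne0}\frac{\E_\nu[|f|p^2]}{Q_\nu(p)} .
\]
This is a seminorm, monotone in $|f|$, with $[1]_\nu\le1$. By Cauchy--Schwarz, for affine $p,p'$,
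\begin{equation}\label{eq:cs}
[f]_\nu^2\le[f^2]_\nu,\qquad \E_\nu|fpp'|\le[f]_\nu\sqrt{Q_\nu(p)Q_\nu(p')}.
\end{equation}

\begin{lemma}[Proof in Appendix~\ref{app:quiet}]\label{lem:quiet}
In any adaptive sequence of experiments started from $\nu$, the expected number of loud ones is at most $\eta^{-4}\Phi(\nu)$. If $\nu$ has mean $m$, and $u$ is quiet at $\nu$ with $\|u\|^2\le n$, then $X=\ip u{\theta-m}$ satisfies
\[
\E_\nu X^2\le4\eta^4,\qquad[\min(1,|X|)]_\nu\le6\eta .
\]
\end{lemma}

\subsection{Long Quiet Stretches Are Unstable}

A \emph{window} consists of $L$ consecutive batches and their probes. Here $L$ exceeds a large absolute constant and $\eta\le L^{-10}$. Let $\nu$ be the public posterior at the start of the window, with mean $m$ and covariance $\Sigma$, and put $\sigma^2=\|\Sigma\|$. Number the experiments $0,\dots,2L-1$. Let $\nu_j$ be the posterior just before experiment $j$, and let $m_j$ be its mean. The designs are
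\[
u_{2k-2}=\delta\xi_k,\qquad u_{2k-1}=\sqrt n\,a(m_{2k-1}),\qquad1\le k\le L .
\]
We center everything at the initial mean by setting $z_j=y_j-\ip{u_j}m$ and $X_j=\ip{u_j}{\theta-m}$. Bayes' rule gives
\[
d\nu_j=\frac{G_j\,d\nu}{\E_\nu G_j},\qquad G_j=\exp\sum_{i<j}\big(z_iX_i-X_i^2/2\big).
\]
So the whole window is a deterministic function of $(\xi,z)$. Call $z_j$ \emph{regular} if
\[
\frac1{100L}\le|z_j|\le\sqrt{2\log(200L)} .
\]
Note that this implies $|z_j|\le\sqrt L$. Call $(\xi,z)$ \emph{silent} if every $z_j$ is regular and all $2L$ experiments are quiet. The next two lemmas show that in a silent window the posterior barely moves, and that it responds linearly to changes in the designs.

\begin{lemma}[Proof in Appendix~\ref{app:frozen}]\label{lem:frozen}
Let $j<2L$. If experiments $0,\dots,j$ are quiet and $z_0,\dots,z_{j-1}$ are regular, then
\[
[G_j-1]_\nu+[\min(1,|X_j|)]_\nu\le CL^2\eta,\qquad \E_\nu X_j^2\le9\eta^4,\qquad\E_{\nu_j}X_j^2\le13\eta^4 .
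\]
\end{lemma}

\begin{lemma}[Proof in Appendix~\ref{app:response}]\label{lem:response}
Suppose $\sigma^2\ge\beta$, and that $(\xi,z)$ and $(\tilde\xi,z)$ are both silent. Mark the second trajectory with tildes. Then for $j<2L$ we have $\|m_j-m\|\le L^3\eta\sigma$ and
\[
\Big\|m_j-\tilde m_j-\sum_{i<j}z_i\Sigma(u_i-\tilde u_i)\Big\|\le L^5\eta\,\sigma^2\sum_{i<j}\|u_i-\tilde u_i\| .
\]
\end{lemma}

The error in Lemma~\ref{lem:response} is proportional to the distance between the trajectories, however small that distance is. We apply it to two trajectories whose first probes differ along the most unstable direction. If $\rho(\nu)$ is large they separate exponentially, so they cannot both be silent. This two-point argument is adapted from the analysis of perturbed gradient descent near saddle points in \cite{JGNKJ}.

\section{Main Results}\label{sec:main}

We prove the upper bound under the following assumption.

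\begin{assum}\label{assum}
One of the following holds.
\begin{enumerate}
\item[(i)] $\cA=\ball$ and $\E\|\theta\|^2\le B^2$ with $B\ge1$. In this case set $\kappa=1$.
\item[(ii)] $\cA\subseteq\ball$ is compact, $\mu$ is supported on a compact convex set $\Theta\subseteq\ball$, and the support function $h$ of $\cA$ is $C^2$ near $\Theta$. For some $\kappa\ge1$, the Hessian of $h$ is $\kappa$-Lipschitz on $\Theta$ and satisfies there
\[
\|\nabla^2h\|\le\kappa,\qquad\nabla^2h+\nabla h\nabla h^\top\succeq I/\kappa .
\]
In this case set $B=1$.
\end{enumerate}
\end{assum}

Case (ii) holds for some $\kappa$ whenever $0\notin\Theta$ and $\cA$ is a convex body with smooth, positively curved boundary and the origin in its interior.

\subsection{Algorithm Parameters}

Let $C_1$ be a large absolute constant, and let $C_2$ be large in terms of $C_1$. Set
\[
L=\lceil C_1\log(3dTB\kappa/\lambda)\rceil,\qquad\Gamma=\eta^{-1}=(\kappa L)^{C_1},\qquad N=\lceil d(\kappa L)^{C_2}\rceil .
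\]
The default schedule has $N$ batches of length $1$, then $N$ of length $2$, then $N$ of length $4$, and so on.

The probes are produced from the seed $Y$ as follows. Draw independent $W_1,\dots,W_T\sim\cN(0,I)$ with average $\bar W$, and set $Y_k=Y+\delta^{-1}(W_k-\bar W)$. Given $\theta$, these vectors are jointly Gaussian, and a covariance computation shows that they are independent $\cN(\theta,\delta^{-2}I)$ samples. The $k$th probe is $\delta\ip{\xi_k}{Y_k}$ plus independent $\cN(0,1-\|\xi_k\|^2)$ noise.

\subsection{Propositions and Theorem}

Both propositions are stated under Assumption~\ref{assum}, for batches of a common length $n\le T$. The first says that high regret forces an informative experiment. The second combines this with the budget in Lemma~\ref{lem:quiet}.

\begin{proposition}[Proof in Appendix~\ref{app:unstable}]\label{prop:unstable}
If a window starts from a public posterior with $\rho(\nu)\ge\kappa^2\Gamma d/\sqrt n$, then it contains a loud experiment with conditional probability at least $1/3$.
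\end{proposition}

\begin{proposition}[Proof in Appendix~\ref{app:main}]\label{prop:epoch}
After $N$ consecutive batches of length $n$, every later agent has expected regret at most $(\kappa^2\Gamma d+2)/\sqrt n$.
\end{proposition}

Summing over the schedule gives the general form of Theorem~\ref{thm:main}.

\begin{thm}[Proof in Appendix~\ref{app:main}]\label{thm:general}
Under Assumption~\ref{assum}, Algorithm~\ref{alg:main} is publicly BIC, uses at most $d(\kappa L)^{O(1)}$ batches, and has
\[
\Reg(T)\le(\kappa L)^{O(1)}\big(d^{3/2}\sqrt T+dB\big).
\]
\end{thm}

\section{Discussion}\label{sec:discussion}

The exponent $3/2$ has a simple origin. Public beliefs form a martingale, and the path of a martingale lies close to the span of a few of its own points. So greedy agents spread their actions over $d$ dimensions less evenly than a planner would. Theorem~\ref{thm:lower} quantifies this loss, and Theorem~\ref{thm:main} shows that a fixed publication calendar loses nothing more, up to logarithms.

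Several questions remain open. We have not optimized the logarithmic factors or the exponent $15$ in Theorem~\ref{thm:delay}, and our proofs use Gaussian noise. For curved sets other than the ball we need the prior to avoid the origin, where $h$ is singular. We also do not know whether the factor $q^{d}$ in Theorem~\ref{thm:noseed} is necessary.

\appendix

\section{Proof of Lemma~\ref{lem:quiet}}\label{app:quiet}

\begin{proof}
Write $\mathcal D=\Phi(\nu)-\E\Phi(\nu_+)$ and $\phi=(1,\theta)$. The quadratic form $Q_\nu$ has matrix
\[
M=\E_\nu[\phi\phi^\top]+\mathrm{diag}(0,\beta I),\qquad\text{with}\quad\det M=\det(\Sigma+\beta I).
\]
Let $M_+$ be the same matrix for $\nu_+$, and let $R=M^{-1/2}M_+M^{-1/2}$. The tower property gives $\E R=I$. The function $\psi(x)=x-\log(1+x)$ is convex and increasing on $[0,\infty)$, and $x-1-\log x\ge\psi(|x-1|)$ for $x>0$. Therefore
\begin{equation}\label{eq:jensen}
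\mathcal D=\E[\tr(R-I)-\log\det R]\ge\E\,\psi(\|R-I\|)\ge\psi(\E\|R-I\|)\ge0 .
\end{equation}
So $\Phi$ is a nonnegative supermartingale, and each loud experiment lowers it by at least $\eta^4$ in expectation. This proves the first claim.

Now suppose $u$ is quiet, and let $s=u^\top\Sigma u=\E_\nu X^2$. We bound $s$ as in \cite{HB}. Comparing the posterior mean with the best linear estimator gives
\[
\E\Cov(\nu_+)\preceq\Sigma-\frac{\Sigma uu^\top\Sigma}{1+s}.
\]
By concavity of $\log\det$ and the inequality $\Sigma(\Sigma+\beta I)^{-1}\Sigma\succeq\Sigma-\beta I$,
\[
\eta^4\ge\mathcal D\ge\frac{u^\top\Sigma(\Sigma+\beta I)^{-1}\Sigma u}{1+s}\ge\frac{s-\eta^4}{1+s}.
\]
Hence $s\le4\eta^4$.

Next, $\psi(3\eta^2)>\eta^4$, so \eqref{eq:jensen} gives $\E\|R-I\|\le3\eta^2$. For every affine $p$ it follows that
\[
\E\big|\E_{\nu_+}p^2-\E_\nu p^2\big|\le3\eta^2Q_\nu(p).
\]
The statistic $g=\sqrt2\,e^{-(y-\ip um)^2/2}$ is bounded by $\sqrt2$ and satisfies $\E[g\mid\theta]=e^{-X^2/4}$. Thus
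\[
\big|\Cov_\nu(e^{-X^2/4},p^2)\big|=\big|\E[g\,(\E_{\nu_+}p^2-\E_\nu p^2)]\big|\le5\eta^2Q_\nu(p).
\]
Since $\E_\nu[1-e^{-X^2/4}]\le s/4\le\eta^4$, we get $[1-e^{-X^2/4}]_\nu\le6\eta^2$. Finally $\min(1,X^2)\le5(1-e^{-X^2/4})$, so \eqref{eq:cs} gives $[\min(1,|X|)]_\nu\le\sqrt{30}\,\eta\le6\eta$.
\end{proof}

\section{Proof of Lemma~\ref{lem:frozen}}\label{app:frozen}

\begin{proof}
We show by induction that $[G_j-1]_\nu\le4200jL\eta$, and obtain the other bounds along the way. The base case is $G_0=1$.

Assume the bound at $j$. Then $[G_j-1]_\nu\le1/4$, so $\E_\nu G_j\in[3/4,5/4]$. For every affine $p$ and every $f$ it follows that
\[
\tfrac35Q_\nu(p)\le Q_{\nu_j}(p)\le\tfrac53Q_\nu(p),\qquad[G_jf]_\nu\le3[f]_{\nu_j}.
\]
Let $X'=\ip{u_j}{\theta-m_j}$, so that $X_j=X'-\E_\nu X'$. Lemma~\ref{lem:quiet} at $\nu_j$ gives $\E_{\nu_j}X'^2\le4\eta^4$ and hence $Q_{\nu_j}(X')\le5\eta^4$. So $\E_\nu X'^2\le9\eta^4$, which yields
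\[
\E_\nu X_j^2\le9\eta^4,\qquad|X_j-X'|\le3\eta^2,\qquad\E_{\nu_j}X_j^2\le13\eta^4 .
\]
By the other bound in Lemma~\ref{lem:quiet},
\[
[G_j\min(1,|X_j|)]_\nu\le3(6\eta+3\eta^2)\le21\eta .
\]
In particular $[\min(1,|X_j|)]_\nu\le21\eta+[G_j-1]_\nu\le CL^2\eta$.

If $z_j$ is regular, the function $x\mapsto e^{z_jx-x^2/2}=e^{z_j^2/2}e^{-(x-z_j)^2/2}$ takes values in $[0,200L]$ and is $200L$-Lipschitz. Hence $|G_{j+1}-G_j|\le200L\,G_j\min(1,|X_j|)$. This gives $[G_{j+1}-G_j]_\nu\le4200L\eta$ and completes the induction.
\end{proof}

\section{Proof of Lemma~\ref{lem:response}}\label{app:response}

We first bound the linearization error of the likelihood using only its values at the two endpoints.

\begin{lemma}\label{lem:pointwise}
Fix $z\in\R^j$. Let $G(x)=e^{\ip zx-\|x\|^2/2}$ and $\omega(x)=|G(x)-1|+\min(1,\|x\|)$. For all $x,\tilde x\in\R^j$,
\[
|G(x)-G(\tilde x)-\ip z{x-\tilde x}|\le C(1+\|z\|)\big(\omega(x)+\omega(\tilde x)\big)\|x-\tilde x\| .
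\]
\end{lemma}

\begin{proof}
By the mean value theorem for the exponential function, there is $\bar G$ between $G(x)$ and $G(\tilde x)$ with
\begin{equation}\label{eq:mvt}
G(x)-G(\tilde x)=\bar G\,\ip{z-(x+\tilde x)/2}{x-\tilde x}.
\end{equation}
If $\|x\|,\|\tilde x\|\le1$, the error is at most $\big((1+\|z\|)|\bar G-1|+\|x+\tilde x\|/2\big)\|x-\tilde x\|$, which suffices.

Otherwise $\omega(x)+\omega(\tilde x)\ge1$, so $1+G(x)+G(\tilde x)\le4(\omega(x)+\omega(\tilde x))$. By symmetry assume $G(x)\ge G(\tilde x)$. It is now enough to show
\[
G(x)-G(\tilde x)\le(1+\|z\|)(1+G(x))\|x-\tilde x\| .
\]
This is clear if $\|x-\tilde x\|\ge1$. If not, \eqref{eq:mvt} bounds the left side by $G(x)(\|z-x\|+1/2)\|x-\tilde x\|$. Since $\|z-x\|^2=\|z\|^2+2\log(1/G(x))$, and $g\sqrt{2\log(1/g)}\le1$ for $0<g\le1$, we have $G(x)\|z-x\|\le G(x)\|z\|+1$. The claim follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:response}]
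Since $\beta\le\sigma^2$, we have $Q_\nu(\ip w{\theta-m})\le2\sigma^2\|w\|^2$ for all $w$. Let $Z=\E_\nu G_j$ and $F=\E_\nu[G_j(\theta-m)]$, so that $m_j-m=F/Z$. Lemma~\ref{lem:frozen} and \eqref{eq:cs} give
\begin{equation}\label{eq:ZF}
|Z-1|\le CL^2\eta,\qquad\|F\|=\|\E_\nu[(G_j-1)(\theta-m)]\|\le CL^2\eta\sigma .
\end{equation}
This proves the first claim. The same bounds hold for $\tilde Z$ and $\tilde F$.

Apply Lemma~\ref{lem:pointwise} to $x=(X_i)_{i<j}$ and $\tilde x=(\tilde X_i)_{i<j}$, noting that $\|z\|\le2L$. We obtain
\[
\Big|G_j-\tilde G_j-\sum_{i<j}z_i\ip{u_i-\tilde u_i}{\theta-m}\Big|\le\Omega\sum_{i<j}|\ip{u_i-\tilde u_i}{\theta-m}|,
\]
where
\[
\Omega=CL\Big(|G_j-1|+|\tilde G_j-1|+\sum_{i<j}\big(\min(1,|X_i|)+\min(1,|\tilde X_i|)\big)\Big).
\]
By Lemma~\ref{lem:frozen}, $[\Omega]_\nu\le CL^4\eta$. Let $U=\sum_{i<j}\|u_i-\tilde u_i\|$. Integrating against $1$ and against $\ip w{\theta-m}$ for unit $w$, and using \eqref{eq:cs}, we get
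\[
|Z-\tilde Z|\le CL^4\eta\sigma U,\qquad
\Big\|F-\tilde F-\sum_{i<j}z_i\Sigma(u_i-\tilde u_i)\Big\|\le CL^4\eta\sigma^2U .
\]
The last sum has norm at most $\sqrt L\,\sigma^2U$. Substituting these bounds and \eqref{eq:ZF} into
\[
m_j-\tilde m_j=\frac{F-\tilde F}{Z}+\frac{\tilde Z-Z}{Z\tilde Z}\,\tilde F
\]
gives a total error of at most $CL^4\eta\sigma^2U\le L^5\eta\sigma^2U$.
\end{proof}

\section{Proof of Proposition~\ref{prop:unstable}}\label{app:unstable}

Throughout this appendix $\rho(\nu)\ge\kappa^2\Gamma d/\sqrt n$. We first translate this into a bound on $\sigma$. In case (i),
\[
\rho(\nu)\le\sqrt{\|m\|^2+d\sigma^2}-\|m\|\le\frac{d\sigma^2}{\|m\|+\sigma}.
\]
In case (ii), Taylor's theorem gives $\rho(\nu)\le\kappa d\sigma^2/2$, and also $\sigma\le1$. Therefore
\begin{equation}\label{eq:big}
\sqrt n\,\sigma^2\ge\Gamma(\|m\|+\sigma)\ \text{ in case (i)},\qquad\sqrt n\,\sigma^2\ge2\kappa\Gamma\ \text{ in case (ii)}.
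\end{equation}
In both cases $\sigma\ge n^{-1/2}$, so Lemma~\ref{lem:response} applies.

For two silent trajectories $(\xi,z)$ and $(\tilde\xi,z)$, and for $1\le k\le L$, write
\[
\Delta_k=m_{2k-1}-\tilde m_{2k-1},\qquad b_k=u_{2k-1}-\tilde u_{2k-1},\qquad\zeta_k=z_{2k-1}.
\]
The next lemma describes how a difference in beliefs becomes a difference in actions. Set $K=2\kappa^2$.

\begin{lemma}\label{lem:geometry}
Suppose some silent trajectory exists. There are a matrix $J$ and a unit vector $g$, depending only on $\nu$, with $\|J^i\|\le K$ for all $i\ge0$, $J\Sigma g=\Sigma g$, and $\|\Sigma g\|\ge\sigma^2/K$. Moreover, for any two silent trajectories as above there are numbers $c_k\ge\Gamma$ such that
\begin{equation}\label{eq:geometry}
\sigma^2\|b_k\|\le Kc_k\|\Delta_k\|,\qquad\|\Sigma b_k-c_kJ\Delta_k\|\le KL^3\eta\,c_k\|\Delta_k\| .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Case (i).} Take $J=\Sigma/\sigma^2$ and let $g$ be a top eigenvector of $\Sigma$. Put $x=m_{2k-1}$ and $\tilde x=\tilde m_{2k-1}$. By symmetry assume $\|x\|\ge\|\tilde x\|$. If $x=0$ then $b_k=\Delta_k=0$ and we take $c_k=\Gamma$. Otherwise let $c_k=\sqrt n\,\sigma^2/\|x\|$. This is at least $\Gamma$ by \eqref{eq:big}, since $\|x\|\le\|m\|+\sigma$. With $\tilde a=a(\tilde x)$ we have the exact identity
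\[
\sigma^2b_k=c_k\big(\Delta_k-(\|x\|-\|\tilde x\|)\tilde a\big).
\]
The first inequality follows because $\|x\|-\|\tilde x\|\le\|\Delta_k\|$. Lemma~\ref{lem:frozen} gives $n\,\tilde a^\top\Sigma\tilde a\le9\eta^4$, so $\|\Sigma\tilde a\|\le3\eta^2\sigma/\sqrt n\le3\eta^2\sigma^2$. This gives the second inequality.

\emph{Case (ii).} All posterior means lie in $\Theta$, where $a=\nabla h$. Let $H=\nabla^2h(m)$ and $\chi=\|\Sigma^{1/2}H\Sigma^{1/2}\|$. On a silent trajectory $\|m_j-m\|\le L^3\eta$, and $a(m_1)^\top\Sigma a(m_1)\le9\eta^4/n\le9\eta^4\sigma^2$. Conjugating the curvature assumption at $m_1$ by $\Sigma^{1/2}$ and taking norms gives
\[
\chi\ge\sigma^2(1/\kappa-\kappa L^3\eta-9\eta^4)\ge\sigma^2/(2\kappa).
\]
Take $J=\Sigma H/\chi$ and $c_k=\sqrt n\,\chi\ge\Gamma$. For $i\ge1$,
\[
J^i=\Sigma^{1/2}(\Sigma^{1/2}H\Sigma^{1/2}/\chi)^{i-1}\Sigma^{1/2}H/\chi,
\]
so $\|J^i\|\le\kappa\sigma^2/\chi\le K$. Since $\chi$ is an eigenvalue of $\Sigma H$, there is a unit vector $v$ with $Jv=v$. Then $g=Hv/\|Hv\|$ has $\Sigma g=\chi v/\|Hv\|$, which is fixed by $J$ and has norm at least $\sigma^2/K$.

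Finally $b_k=\sqrt n\,\bar H\Delta_k$, where $\bar H$ is the average of $\nabla^2h$ over the segment between the two means. We have $\|\bar H\|\le\kappa$, $\|\bar H-H\|\le\kappa L^3\eta$, and $\sqrt n\,\sigma^2\le2\kappa c_k$. These give \eqref{eq:geometry}.
\end{proof}

\begin{lemma}\label{lem:twopoint}
If $\tilde\xi_1=\xi_1+g/(100d)$ and $\tilde\xi_k=\xi_k$ for $k\ge2$, then $(\xi,z)$ and $(\tilde\xi,z)$ are not both silent.
\end{lemma}

\begin{proof}
Suppose they are. Set $b_0=u_0-\tilde u_0=-\delta g/(100d)$, $\zeta_0=z_0$, $c_0=\Gamma$ and $\Delta_0=\Sigma b_0/\Gamma$. Then $J\Delta_0=\Delta_0$, and \eqref{eq:geometry} also holds for $k=0$. The later probes agree, so for $0\le k<L$ Lemma~\ref{lem:response} reads
\[
\Big\|\Delta_{k+1}-\sum_{i\le k}\zeta_i\Sigma b_i\Big\|\le L^5\eta\,\sigma^2\sum_{i\le k}\|b_i\| .
\]
Combining this with \eqref{eq:geometry} and $|\zeta_i|\le\sqrt L$ gives
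\begin{equation}\label{eq:recursion}
\|\Delta_{k+1}-c_k\zeta_kJ\Delta_k\|\le2KL^5\eta\,c_k\|\Delta_k\|+KL\sum_{i<k}c_i\|\Delta_i\| .
\end{equation}
Let $\pi_k=\prod_{i<k}c_i\zeta_i$ and $v_k=\Delta_k/\pi_k$. By regularity, $c_i|\zeta_i|\ge\Gamma/(100L)\ge2$. So for $i<k$,
\[
c_i|\pi_i|\le100L|\pi_k|\le(100L)^2|\pi_{k+1}|/\Gamma .
\]
Dividing \eqref{eq:recursion} by $|\pi_{k+1}|$, and using that $C_1$ is large, we find
\[
\|v_{k+1}-Jv_k\|\le\Big(200KL^6\eta+\frac{10^4KL^4}{\Gamma}\Big)\max_{i\le k}\|v_i\|\le\frac1{4KL}\max_{i\le k}\|v_i\| .
\]
Since $Jv_0=v_0$, we have $v_k-v_0=\sum_{i<k}J^{k-1-i}(v_{i+1}-Jv_i)$. Hence $\|v_k-v_0\|\le\frac14\max_{i<k}\|v_i\|$. By induction, $\|v_k-v_0\|\le\|v_0\|/2$ for all $k\le L$. Therefore
\[
\|\Delta_L\|\ge\tfrac12|\pi_L|\,\|\Delta_0\|\ge2^{L-2}|\zeta_0|\,\|\Sigma b_0\|\ge\frac{2^{L-2}\delta\sigma^2}{10^4KLd}>\sigma .
\]
The last step uses $\delta\sigma\ge\sqrt\lambda/T$ and the choice of $L$. But Lemma~\ref{lem:response} gives $\|\Delta_L\|\le2L^3\eta\sigma<\sigma$, a contradiction.
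\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unstable}]
Let $\mathbb Q$ be the law under which the $\xi_k$ are uniform on $\ball$, the $z_j$ are $\cN(0,1)$, and all are independent. Fix all coordinates except $\xi_1$, and let $E\subseteq\ball$ be the set of values of $\xi_1$ giving a silent trajectory. If $E$ is nonempty, then by Lemma~\ref{lem:twopoint} the sets $E$ and $E+g/(100d)$ are disjoint subsets of $(1+\frac1{100d})\ball$. Hence
\[
\mathbb Q(\text{silent})\le\tfrac12\big(1+\tfrac1{100d}\big)^d\le0.51 .
\]
A union bound also gives $\mathbb Q(\text{some $z_j$ is not regular})\le2L(\frac1{100L}+\frac1{200L})=0.03$.

Under the true law, given the past and the current design, $z_j$ is distributed as $X_j+\cN(0,1)$ with $\theta\sim\nu_j$. Its total variation distance from $\cN(0,1)$ is at most $\E_{\nu_j}|X_j|$. By Lemma~\ref{lem:frozen} this is at most $4\eta^2$, provided experiments $0,\dots,j$ are quiet and $z_0,\dots,z_{j-1}$ are regular. So we can couple the true law with $\mathbb Q$ until the first loud experiment or irregular observation, with failure probability at most $8L\eta^2$. The true probability that all experiments are quiet is thus at most $0.51+0.03+8L\eta^2\le2/3$.
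\end{proof}

\section{Proofs of the Upper Bounds}\label{app:main}

\begin{proof}[Proof of Proposition~\ref{prop:epoch}]
Along the sequence of public posteriors, both $\rho$ and $\tr\Sigma$ are nonnegative supermartingales, by Jensen's inequality. Also $\E\tr\Sigma\le B^2$ at all times, and $\rho\le\sqrt{\tr\Sigma}$ because $h$ is $1$-Lipschitz.

For the analysis, imagine that the probes and the batches of length $n$ continue forever. Group them into windows $0,1,2,\dots$, and let $\rho_w,\Sigma_w$ be the values at the start of window $w$. Define
\[
\tau=\min\{w:\ \rho_w<\kappa^2\Gamma d/\sqrt n\ \text{ or }\ \tr\Sigma_w>B^4n\},\qquad W_0=\lceil\eta^{-4}d\log(1+B^4n/\beta)\rceil .
\]
Condition on the start of window $w$, and suppose $\tau>w$. The expected number of later loud experiments is at most $W_0$ by Lemma~\ref{lem:quiet}. It is at least one third of the conditional expectation of $\tau-w$ by Proposition~\ref{prop:unstable}. So $\tau>w+6W_0$ with conditional probability at most $1/2$.

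Let $W=6W_0\lceil\log_2(B^2n)\rceil$. Iterating gives $\P(\tau>W)\le1/(B^2n)$. The maximal inequality gives $\P(\sup_w\tr\Sigma_w>B^4n)\le1/(B^2n)$. By optional stopping and Cauchy--Schwarz,
\[
\E\rho_W\le\E\rho_{\tau\wedge W}\le\frac{\kappa^2\Gamma d}{\sqrt n}+\sqrt{\E\tr\Sigma_{\tau\wedge W}}\sqrt{\frac2{B^2n}}\le\frac{\kappa^2\Gamma d+2}{\sqrt n}.
\]
For large $C_2$ we have $LW\le N$, so these windows fit within the $N$ actual batches. The bound persists afterwards because $\rho$ is a supermartingale.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:general} and~\ref{thm:main}]
The first $N$ agents have expected regret at most $B$ each. Suppose agent $t$ is in a batch of length $2n\ge2$. Then $N$ batches of length $n$ have been completed, and $t\le4nN$. By Proposition~\ref{prop:epoch} her expected regret is at most $2(\kappa^2\Gamma d+2)\sqrt{N/t}$. Summing over $t$,
\[
\Reg(T)\le NB+4(\kappa^2\Gamma d+2)\sqrt{NT}.
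\]
There are at most $N(1+\log_2T)$ batches. Theorem~\ref{thm:main} is case (i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:eps}]
Suppose the platform holds unpublished rewards from actions with $V=\sum_iA_iA_i^\top\succeq\lambda I$. The least squares estimate has law $\cN(\theta,V^{-1})$. Adding independent $\cN(0,\lambda^{-1}I-V^{-1})$ noise gives a $\lambda$-seed.

Choose coordinates so that $e_1=a(\E\theta)$, and let $\epsilon'=\epsilon/B$. Recommend $A_1=e_1$ and $A_i=\sqrt{1-\epsilon'}\,e_1+\sqrt{\epsilon'}\,e_i$ for $2\le i\le d$, publishing no rewards. Each of these agents loses at most $\epsilon'\|\E\theta\|\le\epsilon$.

For a unit vector $v$ put $b^2=v^\top Vv$. Then $|v_1|\le b$ and $\sqrt{\epsilon'}\,\|(v_2,\dots,v_d)\|\le(1+\sqrt d)b$. So $1\le3b\sqrt{d/\epsilon'}$, and we may take $\lambda=\epsilon'/(9d)$. Now run Algorithm~\ref{alg:main}. The first $d$ rounds add at most $2dB$ to the regret.
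\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

\begin{proof}
Let $D=d-1$, and write $x'$ for the last $D$ coordinates of $x\in\R^d$. Let $\theta=(1/2,\theta')$, where the coordinates of $\theta'$ are independent with density $\tau^{-1}\cos^2(\pi x/2\tau)$ on $[-\tau,\tau]$, and
\[
\tau^2=\min\big(1/(4D),\sqrt{D/T}\big).
\]
Let $\mathcal F$ be everything the platform knows after round $T$, and let $\mathcal E=\E\|\theta-\E[\theta\mid\mathcal F]\|^2$. The function $\sqrt{1/4+\|x'\|^2}$ has Hessian at least $I/4$ when $\|x'\|\le1/2$. So the expected regret in round $t$ is at least
\begin{equation}\label{eq:regE}
\E\|\theta\|-\E\|\bar\theta_t\|\ge\tfrac18\E\|\theta-\bar\theta_t\|^2\ge\mathcal E/8 .
\end{equation}

\emph{Half of the directions are poorly explored.} By Definition~\ref{def:public}, $(\bar\theta_t)$ is a martingale. Extend it by $\bar\theta_0=\E\theta$, so that $\bar\theta_0'=0$. Put $k=\lfloor D/2\rfloor$ and $b=\lceil T/(k+1)\rceil\le2T/D+1$. For $1\le t\le T$ let $t^-=b\lfloor(t-1)/b\rfloor\in\{0,b,\dots,kb\}$. Let $P$ be the projection of $\R^D$ onto the orthogonal complement of all the vectors $\bar\theta'_{t^-}$. It is $\mathcal F$-measurable and has rank at least $D/2$.

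Since $\|\bar\theta_t\|\ge1/2$, the incentive constraint gives $\|A_t-a(\bar\theta_t)\|^2\le4\epsilon$. Hence $\|PA_t'\|^2\le8\epsilon+8\|\bar\theta_t-\bar\theta_{t^-}\|^2$. Let $V=\sum_tA_t'A_t'^\top$. By orthogonality of martingale increments,
\begin{equation}\label{eq:PV}
\E\tr(PV)\le8\epsilon T+8b\,\E\|\bar\theta_T-\bar\theta_0\|^2\le8\epsilon T+16T\tau^2+2\le CD/\tau^2 .
\end{equation}

\emph{These directions are not learned.} We use the van Trees argument (see \cite{GL}) with the random projection $P$. Given $\mathcal F$, the density of $\theta'$ is $e^{-U}$, where
\[
\nabla^2U=V+I+H_0(\theta').
\]
Here $I$ comes from the seed. The term $H_0\succeq0$ comes from the prior, and direct integration gives $\E\tr H_0=\pi^2D/\tau^2$. The density and its gradient vanish on the boundary of the cube. So integration by parts gives
\[
\E\big[\ip{\theta'-\E[\theta'\mid\mathcal F]}{P\nabla U}\mid\mathcal F\big]=\tr P,\qquad
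\E[\|P\nabla U\|^2\mid\mathcal F]=\E[\tr(P\nabla^2U)\mid\mathcal F].
\]
By Cauchy--Schwarz and \eqref{eq:PV},
\[
(D/2)^2\le\mathcal E\cdot\big(\E\tr(PV)+D+\pi^2D/\tau^2\big)\le\mathcal E\cdot CD/\tau^2 .
\]
Together with \eqref{eq:regE}, this gives $\Reg(T)\ge cTD\tau^2\ge c\min(T,d^{3/2}\sqrt T)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:delay}}\label{app:delay}

\begin{proof}
Part (a) is Proposition~\ref{prop:epoch}. For part (b), note that $|1+x|^{1/2}\le1+x/2-x^2/8+C|x|^3$ for all real $x$. So there is $c_0\in(0,1/4]$ such that, for $Z\sim\cN(0,1)$,
\begin{equation}\label{eq:half}
\E|1+sZ|^{1/2}\le1\qquad\text{whenever }0\le s\le2c_0 .
\end{equation}
With the notation of Appendix~\ref{app:lower}, let $\theta=(1/2,\theta')$, where now $\theta'$ is uniform on $\{\pm\tau\}^D$ and $\tau^2=c_0\min(1/D,1/\sqrt n)$. Let $\gamma=c_1T^{-4}$ for a small constant $c_1$. If $\lambda\le c_1^4T^{-15}$ then $\delta\le\gamma^2$.

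There are at most $2T$ experiments $y_j=\ip{u_j}\theta+Z_j$ in the whole run. Before experiment $j$, the posterior of $\theta'$ is the prior reweighted by $\exp(\ip{g_j}x-x^\top V_jx/2)$, where
\[
g_j=\sum_{i<j}(\ip{u_i'}{\theta'}+Z_i)u_i',\qquad V_j=\sum_{i<j}u_i'u_i'^\top .
\]
Stop at the first $j$ with $\|g_j\|>\gamma$. We claim that before this time the posterior mean satisfies $\|m_j'\|\le\gamma$. Indeed, if this holds at earlier times, then the earlier actions have $\|a'\|\le2\gamma$, so $\|V_j\|\le5T\gamma^2$. Expanding the exponential gives $m_j'=\tau^2g_j+O(T\gamma^2)$, which has norm at most $\gamma$.

It follows that $a(m_j)'=2\tau^2g_j+O(T\gamma^2)$. So before the stopping time,
\[
g_{j+1}=(1+s_jZ_j)g_j+O\big(T^2\gamma^2(1+|Z_j|)\big),
\]
where $s_j=2\tau^2\sqrt n\le2c_0$ for a batch and $s_j=0$ for a probe. By \eqref{eq:half}, the expectation of the stopped process $\|g_j\|^{1/2}$ grows by at most $CT\gamma$ per step. By Markov's inequality, we stop with probability at most $CT^2\sqrt\gamma\le1/2$.

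If we never stop, every agent has mean reward at most $1/2+\gamma$. The optimal mean reward is $\sqrt{1/4+D\tau^2}\ge1/2+D\tau^2/2$, and $D\tau^2\ge c_0/\sqrt T\ge4\gamma$. Hence $\Reg(T)\ge TD\tau^2/8$.
\end{proof}

\section{Proof of Theorem~\ref{thm:noseed}}\label{app:noseed}

We use a standard sublevel set estimate (see \cite{CCW}), and include its short proof.

\begin{lemma}\label{lem:sublevel}
If $f$ is smooth and $|f^{(j)}|\ge A>0$ on a compact interval, where $j\ge1$, then the subset of that interval on which $|f|\le z$ has measure at most $2j(z/A)^{1/j}$.
\end{lemma}

\begin{proof}
If the set has measure $\ell>0$, it contains points $t_0<\dots<t_j$ with consecutive gaps at least $\ell/j$. The divided difference of $f$ at these points has absolute value at least $A/j!$. By Lagrange's formula it is at most $z\sum_{i}(j/\ell)^j/(i!(j-i)!)=z(2j/\ell)^j/j!$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noseed}]
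\emph{Part (a).} Let $S$ be self-confirming. On the event $A_1,\dots,A_{t-1}\in S$, the likelihood of the platform's data depends only on $P_S\theta$. So the platform's posterior mean lies in $S$. This event is public, so $\bar\theta_t\in S$ on it as well. Hence $A_t\in S$ unless $\bar\theta_t=0$.

The martingale $\bar\theta_t$ has mean $\E\theta$ and norm at most $1$. By optional stopping, it avoids $0$ through round $T$ with probability at least $\|\E\theta\|$. On that event every round has regret at least $\|\theta\|-\|P_S\theta\|$. This variable is almost surely positive, so its integral over any event of probability at least $\|\E\theta\|$ is bounded below by some $c_\mu>0$.

\emph{The escaping condition and part (c).} Suppose all the moments in \eqref{eq:escape} vanish for $S$, for every $j\ge0$. By polarization, $P_{S^\perp}\theta$ is orthogonal to all polynomials in $P_S\theta$. These are dense in $L^2$ of the law of $P_S\theta$, so $S$ is self-confirming. Thus in case (b) every proper subspace has a nonzero moment. Such a moment persists for nearby subspaces of the same dimension, so compactness of the Grassmannians gives uniform $q$ and $\alpha$.

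If the moments with $j\le1$ vanish for $S$, then $m\in S$ and $\Sigma S\subseteq S$. The rank condition excludes this for every proper $S$. In particular no subspace is self-confirming, and the same compactness argument gives $q=1$.

\emph{The algorithm for part (b).} We build a seed one dimension at a time. Let $R=10dT$ and $s_1=\alpha$, and define
\[
\delta_k=\frac{\alpha s_k}{100R^2},\qquad s_{k+1}=\frac\alpha{16}\Big(\frac{\delta_k}{2qR}\Big)^q .
\]
We construct public posterior means $x_1,\dots,x_d$ such that $S_k=\mathrm{span}(x_1,\dots,x_k)$ has dimension $k$ and
\begin{equation}\label{eq:span}
\max_{i\le k}|\ip{x_i}v|\ge s_k\|v\|\qquad\text{for all }v\in S_k .
\end{equation}
While the public mean is $x_k$, we recommend $a(x_k)$ to $d$ agents and store their rewards without publishing them. This is publicly BIC. We start with $x_1=\E\theta$, which satisfies \eqref{eq:span} by \eqref{eq:escape} for $S=\{0\}$.

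At stage $k<d$, take one unused reward for each of $a(x_1),\dots,a(x_k)$. Since $\|x_i\|\le1$, their design matrix is at least $s_k^2P_{S_k}$. As in the proof of Corollary~\ref{cor:eps}, we turn them into a sample
\[
Y\sim\cN(\delta_kP_{S_k}\theta,\,P_{S_k}).
\]
We publish $Y$ and let $x_{k+1}$ be the new public mean. The stage \emph{succeeds} if $\|Y\|\le R$ and $\mathrm{dist}(x_{k+1},S_k)\ge4s_{k+1}$. This is a public event. After a failure we recommend the greedy action for all remaining rounds.

\emph{Success preserves \eqref{eq:span}.} When $\|Y\|\le R$, the log-likelihood $\delta_k\ip Y\theta-\delta_k^2\|P_{S_k}\theta\|^2/2$ has absolute value at most $\alpha s_k/(50R)$. Hence $\|x_{k+1}-x_k\|\le s_k$. Write a unit vector $v\in S_{k+1}$ as $v_0+v_1$, with $v_0\in S_k$ and $v_1\perp S_k$. Let $b=\max_{i\le k+1}|\ip{x_i}v|$. Then $s_k\|v_0\|\le b$, and
\[
4s_{k+1}\|v_1\|\le|\ip{x_{k+1}-x_k}{v_1}|\le2b+s_k\|v_0\|\le3b .
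\]
Since $4s_{k+1}\le s_k$, we get $1\le\|v_0\|+\|v_1\|\le b/s_{k+1}$, as required.

\emph{Failure is unlikely.} Condition on a history in which the earlier stages succeeded. By Markov's inequality, $\P(\|Y\|>R)\le(d+1)/R^2\le1/R$. Take $j,w,u$ from \eqref{eq:escape} for $S_k$. Let $\mathcal L(\theta,Y)$ be the exponential of the sum of the above log-likelihoods over stages $1,\dots,k$, and put
\[
F(Y)=\E_\mu[\ip w\theta\,\mathcal L(\theta,Y)].
\]
For $\|Y\|\le R$ we have $|\log\mathcal L|\le\alpha/50$, so $|\mathcal L-1|\le\alpha/2$. On this ball it follows that
\[
\mathrm{dist}(x_{k+1},S_k)\ge|F(Y)|/2,\qquad
|\partial_u^jF(Y)|=\delta_k^j\big|\E_\mu[\ip w\theta\ip u\theta^j\mathcal L]\big|\ge\delta_k^j\alpha/2 .
\]
So the stage succeeds if $\|Y\|\le R$ and $|F(Y)|\ge8s_{k+1}$. When $j=0$, the second condition follows from the first. When $j\ge1$, apply Lemma~\ref{lem:sublevel} on each line parallel to $u$. The set where $\|Y\|\le R$ and $|F|\le8s_{k+1}$ meets such a line in measure at most $2j/(2qR)\le1/R$. Given $\theta$ and the other coordinates of $Y$, the coordinate along $u$ has density at most $1$. So each stage fails with probability at most $2/R$, and some stage fails with probability at most $1/T$.

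\emph{Conclusion.} If all stages succeed, each of the $d$ actions still has an unused reward. By \eqref{eq:span} these give an $s_d^2$-seed, which given $\theta$ is independent of everything published. We run Algorithm~\ref{alg:main} from the current public posterior. The recursion for $s_k$ gives $\log(1/s_{k+1})\le q\log(1/s_k)+Cq\log(qR/\alpha)$, and so
\[
\log(1/s_d)\le Cdq^d\log(qR/\alpha).
\]
The first $d^2$ rounds cost at most $2d^2$, and the failure event costs at most $2$. Theorem~\ref{thm:main} with $B=1$ and $\lambda=s_d^2$ now gives the stated bound.
\end{proof}

\end{document}
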